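\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\begin{document}
\title{Disproportionate division with a sliding knife}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $n$ agents, each with their own measure on the cake $[0,1]$, are owed shares $\alpha_1, \dots, \alpha_n$ that add up to $1$. How many cuts does it take to satisfy them all? Crew, Narayanan and Spirkl proved that $3n-4$ are enough. We give a short proof of their theorem, in which a knife slides from left to right and one agent leaves each time it stops.
\end{abstract}

\maketitle

\section{Introduction}
In the cake-cutting problem, which goes back to Steinhaus~\cite{steinhaus}, the interval $[0,1]$ is to be shared among $n$ agents, and agent $i$ values its parts according to a non-atomic Borel probability measure $\mu_i$. If every agent is owed $1/n$, then the sliding knife of Dubins and Spanier~\cite{dubspan} does the job with $n-1$ cuts. The knife moves to the right until someone values the cake behind it at $1/n$, that agent leaves with this piece, and the others carry on.

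This note concerns unequal claims. Suppose that agent $i$ has a \emph{demand} $\alpha_i \ge 0$, where $\alpha_1 + \dots + \alpha_n = 1$. A \emph{disproportionate division} assigns each point of $[0,1]$ to an agent so that the share $X_i$ of each agent $i$ satisfies $\mu_i(X_i) \ge \alpha_i$. It uses \emph{at most $k$ cuts} if it is obtained by splitting the cake into at most $k+1$ intervals and handing each of them to one agent.

Segal-Halevi~\cite{halevi} showed that $2n-2$ cuts may be required, and deduced from a topological theorem of Stromquist and Woodall~\cite{sw} that $O(n \log n)$ cuts are enough. Crew, Narayanan and Spirkl~\cite{cns} then obtained the following linear bound, which to our knowledge has not been improved; see~\cite{krs} for a recent account of related work.

\begin{theorem}\label{mainthm}
Let $n \ge 2$, let $\mu_1, \dots, \mu_n$ be non-atomic probability measures on $[0,1]$, and let $\alpha_1, \dots, \alpha_n \ge 0$ be reals with sum $1$. Then some disproportionate division for these demands uses at most $3n-4$ cuts.
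\end{theorem}

The proof in~\cite{cns}, the only one we know of, cuts the cake at a weighted median of the agents' halfway points and recurses on both sides, with one agent taking part on both. This does not always produce two smaller problems, so the argument goes through three candidate cuts and, up to symmetry, five cases. Its base case, with two agents, is settled by rational approximation, pigeonholing on a circle and a passage to the limit.

Our purpose is to give a simpler proof. We show that a small change to the stopping rule of the sliding knife always finds a suitable cut, so that the agents can be dismissed one at a time, at a cost of three cuts each. For two agents, it is enough to look at the maximum of one function. The proof is self-contained and, like the original, describes a procedure.

Some of the ingredients are borrowed. The idea of letting one agent collect cake on both sides of a cut comes from~\cite{cns}, where the last of the five cases also splits off a piece for two agents who agree on its value. Anchoring an interval at the maximum of a continuous function is a standard device in problems about horizontal chords; see~\cite{bdd} for an introduction to these. Our contribution is the stopping rule, which makes the case analysis unnecessary.

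Section~\ref{s:proof} contains the proof, and Section~\ref{s:conc} comments on the gap between $2n-2$ and $3n-4$.

\section{Proof of the main result}\label{s:proof}
Single points have measure zero for every agent, so we need not say who receives the endpoints of an interval, and we allow intervals to be degenerate. For the same reason, the value of an interval depends continuously on its endpoints.

Here is the idea. As the knife slides, call an agent a leader if nobody values the cake behind the knife more highly. We stop as soon as this cake would satisfy a leader. If it satisfies that agent exactly, we proceed as in the classical procedure. If there is a surplus, then the lead must be changing hands at this very moment, and the previous leader has a large enough demand to absorb the surplus. These two agents therefore share the piece.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
To avoid rescaling, we prove the following statement by induction on $n \ge 2$. The theorem is the case where $[a,b] = [0,1]$ and $\sigma = 1$.
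\begin{quote}
\emph{If $n$ agents have non-negative demands $\alpha_1, \dots, \alpha_n$ with sum $\sigma$, and $\mu_i([a,b]) \ge \sigma$ for every $i$, then $[a,b]$ can be divided with at most $3n-4$ cuts so as to meet every demand.}
\end{quote}

First let $n = 2$, and choose $z \in [a,b]$ to maximise $\mu_1([a,z]) - \mu_2([a,z])$. By this choice, $\mu_1 \ge \mu_2$ on every interval $[y,z] \subset [a,b]$, and $\mu_2 \ge \mu_1$ on every interval $[z,y] \subset [a,b]$. Since $\mu_1([a,b]) \ge \alpha_1 + \alpha_2$, we have
\[
\mu_1([a,z]) \ge \alpha_1 \qquad \text{or} \qquad \mu_2([z,b]) \ge \mu_1([z,b]) \ge \alpha_2 .
\]
By the intermediate value theorem, there is accordingly an interval $J = [y,z]$ with $\mu_2(J) \le \mu_1(J) = \alpha_1$, or an interval $J = [z,y]$ with $\mu_1(J) \le \mu_2(J) = \alpha_2$. Give $J$ to the agent $i$ whose demand it matches. The other agent takes the rest, and values it at no less than $\sigma - \alpha_i$, as required. This uses at most two cuts.

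Now let $n \ge 3$. Put $M(x) = \max_i \mu_i([a,x])$, and say that $i$ \emph{leads at $x$} if $\mu_i([a,x]) = M(x)$. Consider the sets
\begin{align*}
A &= \{x \in [a,b] : M(x) \le \alpha_i \text{ for some $i$ that leads at $x$}\},\\
B &= \{x \in [a,b] : M(x) \ge \alpha_i \text{ for some $i$ that leads at $x$}\}.
\end{align*}
By continuity, each is a finite union of closed sets, one for each $i$, and so is closed. Together they cover $[a,b]$, and we have $a \in A$ and $b \in B$, since $M(a) = 0$ and $M(b) \ge \sigma$. Let $x$ be the least point of $B$. Then $x$ also lies in the closed set $A$, because either $x = a$ or $x$ is a limit of points of $[a,x) \subset A$. Hence there are agents $s$ and $t$, both leading at $x$, with
\[
\alpha_s \le M(x) \le \alpha_t .
\]

Cut at $x$, and write $r = M(x) - \alpha_s$, so that $0 \le r \le \alpha_t$. If $s = t$, then $r = 0$, and we give $[a,x]$ to $s$. Otherwise, $s$ and $t$ both value $[a,x]$ at $\alpha_s + r$, so by the two-agent case, two more cuts divide it so that $s$ gets at least $\alpha_s$ and $t$ gets at least $r$. In either event, lower the demand of $t$ by $r$ and dismiss $s$.

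The remaining $n-1$ demands are non-negative and have sum $\sigma - M(x)$, and by the definition of $M$, every agent values $[x,b]$ at no less than $\sigma - M(x)$. By induction, these demands can be met from $[x,b]$ with at most $3(n-1)-4$ cuts. In all, we have used at most $3 + 3(n-1) - 4 = 3n-4$ cuts.
\end{proof}

\section{Conclusion}\label{s:conc}
The proof uses the additivity of the measures and the continuity of the functions $x \mapsto \mu_i([0,x])$, but never the monotonicity of these functions. Theorem~\ref{mainthm} therefore also holds for non-atomic finite signed measures of total mass $1$, that is, when the agents may dislike parts of the cake.

It is conjectured in~\cite{halevi} and in~\cite{cns} that $2n-2$ cuts are always enough. We do not settle this, but the proof shows where our third cut is spent. Consider the inductive step, with all demands positive. If $r = 0$, then one cut suffices. If $r \ge \alpha_s$, then two suffice, as follows. Choose $y < x$ with $\mu_s([y,x]) = \alpha_s$, and let $u$ lead at $y$. Since $y \notin B$, we have
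\[
\alpha_u > M(y) \ge \mu_s([a,y]) = r \ge \alpha_s,
\]
so $u \ne s$. We may thus give $[y,x]$ to $s$, give $[a,y]$ to $u$, and lower the demand of $u$, in place of that of $t$, by $r$. A third cut can therefore be needed only when $0 < r < \alpha_s$, and it would be interesting to know whether its cost can be recovered elsewhere.

\begin{thebibliography}{9}

\bibitem{bdd}
K.~Burns, O.~Davidovich, and D.~Davis, \emph{Average pace and horizontal chords}, arXiv:1507.00871.

\bibitem{cns}
L.~Crew, B.~Narayanan, and S.~Spirkl, \emph{Disproportionate division}, Bull. Lond. Math. Soc. \textbf{52} (2020), 885--890.

\bibitem{dubspan}
L.~E. Dubins and E.~H. Spanier, \emph{How to cut a cake fairly}, Amer. Math. Monthly \textbf{68} (1961), 1--17.

\bibitem{krs}
Y.~Kawase, B.~Roy, and M.~A. Sanpui, \emph{Exact cut complexity of equal-length proportional cake cutting}, Preprint, arXiv:2610.19733.

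\bibitem{halevi}
E.~Segal-Halevi, \emph{Cake-cutting with different entitlements: How many cuts are needed?}, J. Math. Anal. Appl. \textbf{480} (2019), 123382.

\bibitem{steinhaus}
H.~Steinhaus, \emph{Sur la division pragmatique}, Econometrica \textbf{17} (1949), 315--319.

\bibitem{sw}
W.~Stromquist and D.~R. Woodall, \emph{Sets on which several measures agree}, J. Math. Anal. Appl. \textbf{108} (1985), 241--248.

\end{thebibliography}

\end{document}
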